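\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[prop]{Problem}
\newtheorem*{nota}{Notation}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\head}[1]{\medskip\noindent{\bfseries #1}}

\title[Subgroup growth rates of pro-$p$ groups]{On the exponential subgroup growth spectrum of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of open subgroups of index at most $n$ in a finitely generated pro-$p$ group grows at most exponentially.
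For a group on $d$ generators the rate, in base $p$, is at most $(d-1)/(p-1)$, the value for the free pro-$p$ group.
We prove that for every prime $p$ and every $d\geq 2$, each number in $[0,(d-1)/(p-1)]$ is the rate of a pro-$p$ group on $d$ generators.
Moreover, the rate and the upper rank gradient can be prescribed together, anywhere in the interior of the triangle allowed by the elementary inequalities between them.
\end{abstract}

\maketitle
\tableofcontents

% -------------------------------------------------------
\section{Introduction}
% -------------------------------------------------------

Counting subgroups of finite index is one of the basic ways to measure the size of a profinite group, and the resulting sequence carries a good deal of structural information \cite{LS}.
This article concerns pro-$p$ groups for which the count grows as fast as it can, that is, exponentially.
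Fix a prime $p$. All logarithms are taken in base $p$.
Let $G$ be an infinite, finitely generated pro-$p$ group.
Write $a_n(G)$ for the number of its open subgroups of index $n$, and $s_n(G)$ for the number of those of index at most $n$.
The \emph{subgroup growth rate} of $G$ is
\[
	\sigma(G)=\limsup_{n\to\infty}\frac{\log s_n(G)}{n}.
\]
We say that $\sigma(G)$ is a \emph{true limit} if this ratio converges as $n$ runs over the powers of $p$.
For example, the free pro-$p$ group $F_d$ of rank $d$ satisfies $\sigma(F_d)=(d-1)/(p-1)$, see \cite{Ilani} and \cite[Chapter~3]{LS}.

The rate is tied to the minimal number of generators $d(H)$ of the open subgroups $H$ of $G$.
Let $r_k$ be the maximum of $d(H)$ over the subgroups of index $p^k$.
By Schreier's inequality the sequence $(r_k-1)/p^k$ is non-increasing.
Its limit $\rho(G)$ is the \emph{upper rank gradient} of $G$, compare \cite{BSP2}.
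Every open subgroup is reached from $G$ by steps of index $p$, and $H$ has $(p^{d(H)}-1)/(p-1)$ subgroups of index $p$.
This gives the well-known bounds
\begin{equation}\label{eq:chain}
	r_{k-1}-1\leq \log a_{p^k}(G)\leq r_0+\dots+r_{k-1},
\end{equation}
see for instance \cite[Lemma~8.1]{Ershov}.
Consequently
\begin{equation}\label{eq:triangle}
	\frac{\rho(G)}{p}\leq\sigma(G)\leq\frac{\rho(G)}{p-1}
	\quad\text{and}\quad
	\rho(G)\leq d(G)-1.
\end{equation}
The \emph{spectrum}
\[
	\Spec_p(d)=\{\sigma(G) : G \text{ an infinite pro-$p$ group with } d(G)\leq d\}
\]
is therefore a subset of $[0,(d-1)/(p-1)]$.

Deciding which behaviours of $s_n(G)$ really occur is a central problem of the subject.
Most of the work on it concerns growth \emph{types}, which record $\log s_n(G)$ up to a multiplicative constant.
Segal \cite{Segal} and Pyber \cite{Pyber} showed that finitely generated profinite groups achieve essentially every type.
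Pro-$p$ groups are more constrained: Shalev found a gap between the types $n$ and $n^{\log n}$ \cite{Shalev}.
Further types above this gap were constructed by Barnea and Schlage-Puchta \cite{BSP1}.
The type does not see $\sigma(G)$, since all groups with $\sigma(G)>0$ have the same type.

Two earlier realization results deal with exact constants.
For discrete groups the fastest growth is factorial, and Schlage-Puchta proved that the corresponding exponents of virtually free groups are exactly the non-negative rationals \cite{SP}.
For pro-$p$ groups, Pappas proved that the lower rank gradient $\inf_H (d(H)-1)/[G:H]$ takes every positive real value \cite{Pappas}.
That invariant only bounds $\sigma(G)$ from below.
To our knowledge, it was not known whether the subgroup growth rates of pro-$p$ groups fill any interval, even with no restriction on the number of generators.

\subsection{Main results}

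We determine the spectrum for all $p$ and $d$.

\begin{mthm}\label{thm:A}
	Let $p$ be a prime and $d\geq 2$. Then
	\[
		\Spec_p(d)=\left[0,\frac{d-1}{p-1}\right].
	\]
	Moreover, every value is attained as a true limit.
\end{mthm}

We deduce this from a more precise statement.
It shows that, apart from possible restrictions on the boundary, the inequalities \eqref{eq:triangle} are the only relations between $\sigma$ and $\rho$ for groups on $d$ generators.

\begin{mthm}\label{thm:B}
	Let $p$ be a prime and $d\geq2$. Let $\alpha$ and $r$ be real numbers with
	\[
		0<r<d-1 \quad\text{and}\quad \frac rp\leq\alpha<\frac r{p-1}.
	\]
	There is a pro-$p$ group $G$ generated by $d$ elements such that $\rho(G)=r$ and
	\[
		\lim_{k\to\infty}\frac{\log a_{p^k}(G)}{p^k}
		=\lim_{k\to\infty}\frac{\log s_{p^k}(G)}{p^k}=\alpha.
	\]
\end{mthm}

The proofs use only the basic theory of pro-$p$ groups.

\subsection{The approach}

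Our groups are assembled from blocks of the form $(V\times M)\rtimes A$.
Here $A$ is the first congruence subgroup of $\SL_3(\F_p[[t]])$.
It has few open subgroups, and it contains arbitrarily large finite subgroups, each of which acts almost freely on \emph{every} large coset space of $A$.
In Section~\ref{sec:modules} we use these finite subgroups to build an $A$-module $M$ whose asymptotic rank is any prescribed real number $\gamma\geq0$.

Modules alone only produce the lower value $\sigma=\rho/p$ in \eqref{eq:triangle}.
To approach the upper one we add a relatively free nilpotent group $V$ of large class, generated by $b$ free $A$-orbits.
Section~\ref{sec:supplements} shows that a nilpotent normal subgroup has few supplements of large index.
As a result, the rate becomes an explicit continuous function of $b$ and $\gamma$, defined by optimizing over transitive permutation groups.
The integer $b$ moves the rate in steps, and a bounded range of $\gamma$ fills each step.

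In Section~\ref{sec:full} we bring the number of generators down to $d$ by spreading the generators of the blocks over the coordinates of a wreath product with a cyclic group of large order $m$.
This divides the rate by $m$.
It also makes negligible the generators spent on $A$ and on filling a step.

Several ingredients have precedents.
Working in a large cover, so that one elementary change has a small effect on a growth rate, is a device used for orbit growth in free groups by Coulon, Louvaris, Wise and Yehuda \cite[Section~3]{CLWY} and by Tim\'ar \cite{Timar}.
The use of wreath products to save generators goes back to B.~H.~Neumann and H.~Neumann \cite{NN}.
Irrational dimensions were obtained from large finite subgroups by Austin \cite{Austin} and, over finite fields, by Grabowski and Schick \cite{GS}.
Other sources are indicated where they are used.

\subsection{Open problems}

Theorem~\ref{thm:B} leaves aside two edges of the triangle \eqref{eq:triangle}.
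The following one seems to require a different construction.

\begin{problem}
	Given $r\in(0,d-1)$, is there a pro-$p$ group on $d$ generators with $\rho(G)=r$ and $\sigma(G)=r/(p-1)$?
\end{problem}

\begin{problem}
	Which numbers are subgroup growth rates of finitely presented pro-$p$ groups?
\end{problem}

\begin{problem}
	Is $\sigma(G)$ a true limit for every finitely generated pro-$p$ group?
\end{problem}

% -------------------------------------------------------
\section{Modules of arbitrary rank}\label{sec:modules}
% -------------------------------------------------------

\begin{nota}
	Unless stated otherwise, subgroups are closed, homomorphisms are continuous, and generation is meant topologically.
	In particular, commutator subgroups are closed.
	The Frattini subgroup of $P$ is $\Phi(P)$.
	The cyclic group of order $m$ is $C_m$.
\end{nota}

\subsection{The base group}

Let $\OO=\F_p[[t]]$ and let $\LL$ be its field of fractions.
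For $n\geq1$, let $A_n$ be the kernel of $\SL_3(\OO)\to\SL_3(\OO/t^n\OO)$, and set $A=A_1$.
We write $E_{ij}$ for the matrix units and
\[
	u(x)=1+xE_{12}.
\]
Over any field, $\mathfrak{sl}_3$ is a perfect Lie algebra.
It is spanned by the nilpotent matrices of rank one, and these are all conjugate to $E_{12}$ under $\SL_3$.
The map $1+t^nY\mapsto Y \bmod t$ identifies $A_n/A_{n+1}$ with $\mathfrak{sl}_3(\F_p)$.
Under these identifications, group commutators induce the Lie bracket.

Call $n$ \emph{full} for a subgroup $C\leq A$ if $(C\cap A_n)A_{n+1}=A_n$.
If every $n\geq n_0$ is full for $C$, then $C$ contains $A_{n_0}$, because $C$ is closed.
If $i$ is full for $C$ and $j$ is full for $C'$, then $i+j$ is full for $[C,C']$, because $\mathfrak{sl}_3(\F_p)$ is perfect.
The next lemma is standard, see \cite{Shalev,LSh}.

\begin{lemm}\label{lem:base}
	Let $B$ and $B'$ be open subgroups of $A$, with $[A:B]=p^l$.
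	Then $[B,B']$ is open, $\Phi(B)$ contains $A_{2l+2}$, and $d(B)\leq16l+8$.
\end{lemm}

\begin{proof}
	Every large integer is full for $B$ and for $B'$, hence every large integer is full for $[B,B']$.
	Next, $[A:B]$ is the product of the indices $[A_n:(B\cap A_n)A_{n+1}]$, so at most $l$ integers fail to be full for $B$.
	If $n\geq2l+2$, there is thus $i\in\{1,\dots,n-1\}$ such that $i$ and $n-i$ are both full for $B$.
	It follows that $[B,B]$ contains $A_{2l+2}$, a subgroup of index $p^{8(2l+1)}$ in $A$.
\end{proof}

In particular $\Phi(A)=A_2$.
We can therefore fix generators $w_1,\dots,w_8$ of $A$, each conjugate to $u(t)$ under $\SL_3(\F_p)$.

\subsection{Almost free actions}

Let $\vol$ be the Haar probability measure on $A$.
For $g\in A$ and $C\leq A$, set
\[
	\Omega(g,C)=\{a\in A: aga^{-1}\in C\}.
\]
If $C$ is open, the measure of this set is the proportion of points of $C\backslash A$ fixed by $g$.

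\begin{lemm}\label{lem:open}
	Let $y\in t\OO\setminus\{0\}$ and $C\leq A$.
	If $\Omega(u(y),C)$ has positive measure, then $C$ is open.
	In particular, the normal closure of each $w_i$ in $A$ is open.
\end{lemm}

\begin{proof}
	Write $\Omega=\Omega(u(y),C)$ and $X_a=aE_{12}a^{-1}$ for $a\in A$.
	Call $X_a$ \emph{good} if $C$ contains $1+t^N\OO X_a$ for some $N$.
	For $s\in1+t\OO$, the matrix $h(s)=\operatorname{diag}(s,1,s^{-1})$ lies in $A$ and conjugates $u(y)$ to $u(sy)$.
	By invariance of $\vol$ and Fubini's theorem, there is a set of $a\in A$ of positive measure for which $\{s: ah(s)\in\Omega\}$ has positive Haar measure in $\OO$.
	For such an $a$, the closed additive group $\{x\in t\OO:1+xX_a\in C\}$ has positive measure, so it is open.
	Thus $X_a$ is good.

	We claim that the good matrices span $\mathfrak{sl}_3(\LL)$.
	We use a minimal subspace argument familiar from the work of Furstenberg \cite{Furstenberg}.
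	Define the \emph{mass} of a subspace $\mathfrak u\subset\mathfrak{sl}_3(\LL)$ as $\vol\{a:X_a\in\mathfrak u\}$.
	It is invariant under conjugation by $A$.
	The span of the good matrices has positive mass.
	Inside this span, choose a subspace $\mathfrak u$ of positive mass and of minimal dimension.
	Two distinct $A$-conjugates of $\mathfrak u$ intersect in a subspace of mass zero.
	Hence $\mathfrak u$ has finitely many conjugates, and its stabilizer in $A$ is open.
	For $Y\in\mathfrak u$ and $i\neq j$, the matrix $(1+xE_{ij})Y(1-xE_{ij})$ is polynomial in $x$ and lies in $\mathfrak u$ for infinitely many $x$, hence for every $x\in\LL$.
	So $\mathfrak u$ is invariant under $\SL_3(\LL)$.
	As it contains a conjugate of $E_{12}$, it equals $\mathfrak{sl}_3(\LL)$.
	This proves the claim.

	Choose a basis $X_1,\dots,X_8$ of good matrices.
	They have entries in $\OO$.
	Fix $N$ such that $1+t^N\OO X_i\subset C$ for every $i$, and $t^N\mathfrak{sl}_3(\OO)\subset\sum_i\OO X_i$.
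	Let $n>2N$ and $Y\in\mathfrak{sl}_3(\F_p)$.
	Write $t^nY=\sum_i x_iX_i$ with $x_i\in t^{n-N}\OO$.
	The product of the matrices $1+x_iX_i$ belongs to $C$.
	It is congruent to $1+t^nY$ modulo $t^{2(n-N)}$, hence modulo $t^{n+1}$.
	Every $n>2N$ is therefore full for $C$, and $C$ is open.

	This applies to the normal closure of $u(t)$, for which $\Omega=A$.
	The last assertion follows, since $\SL_3(\F_p)$ normalizes $A$.
\end{proof}

The next statement is of the same kind as the Benjamini--Schramm convergence of congruence subgroups, see \cite{ABB} and, in positive characteristic, \cite{Levit}.

\begin{prop}\label{prop:free}
	Let $y\in t\OO\setminus\{0\}$.
	As $B$ runs over the open subgroups of $A$ and $[A:B]\to\infty$, the proportion of points of $B\backslash A$ fixed by $u(y)$ tends to zero.
\end{prop}

\begin{proof}
	Otherwise there are $\epsilon>0$ and open subgroups $B_n$, of index tending to infinity, with $\vol\Omega(u(y),B_n)\geq\epsilon$.
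	After a diagonal extraction we may assume that, for each $l$, the subgroup $B_nA_l$ takes a constant value $D_l$ for large $n$.
	The sequence $(D_l)$ is non-increasing. Let $C$ be its intersection.
	The sets $\Omega(u(y),D_l)$ have measure at least $\epsilon$ and decrease to $\Omega(u(y),C)$.
	By Lemma~\ref{lem:open}, $C$ is open.
	Hence for $l$ large we have $D_l=C$, and also $A_l\subset\Phi(C)$ by Lemma~\ref{lem:base}.
	For large $n$, the equality $B_nA_l=C$ then forces $B_n=C$, a contradiction.
\end{proof}

\subsection{Construction of the modules}

Let $\Lambda=\F_p[[A]]$ be the completed group algebra.
Given a profinite left $\Lambda$-module $M$ and an open subgroup $B\leq A$, we write $M_B$ for the largest quotient of $M$ on which $B$ acts trivially.

\begin{prop}\label{prop:module}
	For every real number $\gamma\geq0$, there is a profinite $\Lambda$-module $M(\gamma)$, generated by $\lceil\gamma\rceil$ elements, such that
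	\[
		\frac{\dim M(\gamma)_B}{[A:B]}\longrightarrow\gamma
		\quad\text{as } [A:B]\to\infty.
	\]
\end{prop}

\begin{proof}
	Taking direct sums, we may assume that $\gamma\in(0,1]$.
	Let $\Delta_l$ be the elementary abelian group of order $p^l$ generated by $u(t),\dots,u(t^l)$.
	Let $\Delta$ be the union of the $\Delta_l$, regarded as an abstract group.
	Put $z_i=u(t^i)-1\in\F_p[\Delta]$, so that $z_i^p=0$.
	The finite products $z_1^{e_1}z_2^{e_2}\cdots$ with $0\leq e_i<p$ form a basis of $\F_p[\Delta]$.
	Define the \emph{value} of such a monomial as $\sum_i e_ip^{-i}$.
	Multiplication by $z_i$ either kills a monomial or increases its value.
	Hence, for $\theta\in[0,1]$, the monomials of value at least $\theta$ span an ideal $I_\theta$.
	These are lexicographic ideals, as in the work of Macaulay and of Clements and Lindstr\"om \cite{CL}.
	Set
	\[
		M(\theta)=\Lambda/\overline{\Lambda I_\theta}
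		\quad\text{and}\quad
		\delta_B(\theta)=\frac{\dim M(\theta)_B}{[A:B]}.
	\]
	We have $M(\theta)_B=\F_p[B\backslash A]/\F_p[B\backslash A]I_\theta$, so $\delta_B$ is non-decreasing.

	Suppose that $\theta=h/p^l$ with $h$ an integer.
	The variables $z_i$ with $i>l$ contribute less than $p^{-l}$ to the value of a monomial.
	Thus $I_\theta$ is generated by $I_\theta\cap\F_p[\Delta_l]$, which has codimension $h$ in $\F_p[\Delta_l]$.
	It follows that $M(\theta)_B$ is a direct sum over the orbits of $\Delta_l$ on $B\backslash A$.
	A free orbit contributes $h=\theta p^l$ to the dimension, and any other orbit contributes at most its cardinality.
	By Proposition~\ref{prop:free}, the proportion of points lying in non-free orbits tends to zero.
	Hence $\delta_B(\theta)\to\theta$.

	Such numbers $\theta$ are dense in $[0,1]$ and include both endpoints.
	By monotonicity, $\delta_B(\gamma)\to\gamma$.
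\end{proof}

% -------------------------------------------------------
\section{Supplements to nilpotent normal subgroups}\label{sec:supplements}
% -------------------------------------------------------

\subsection{Normal generators}

Let $N$ be a normal subgroup of a finitely generated pro-$p$ group $P$.
Write $d_P(N)$ for the least number of elements generating $N$ as a normal subgroup of $P$.
We will use the following standard facts.
\begin{itemize}
	\item A subset of $N$ normally generates $N$ if and only if it generates $N/N^p[N,P]$.
	\item Normal generators of $N$, together with lifts of generators of $P/N$, generate $P$.
	\item If $U$ is an open subgroup of $P$ containing $N$, then $d_U(N)\leq[P:U]\,d_P(N)$.
\end{itemize}

\begin{lemm}\label{lem:normalgen}
	Let $N'\subset N$ be normal subgroups of $P$ with $[N:N']=p^l$. Then
	\[
		d_P(N')\leq d_P(N)+l\bigl(d(P/N)+l\bigr).
	\]
\end{lemm}

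\begin{proof}
	We may assume that $s=d_P(N)$ is finite.
	Suppose first that $l=1$.
	Choose normal generators $x,y_2,\dots,y_s$ of $N$ with $x\notin N'$.
	Multiplying each $y_i$ by a power of $x$, we may assume that $y_i\in N'$.
	Let $g_1,\dots,g_e$ lift a minimal generating set of $P/N$.
	The $s+e$ elements $y_i$, $x^p$ and $[x,g_j]$ lie in $N'$.
	Pass to the quotient of $P$ by their normal closure and by $(N')^p[N',P]$.
	There $x$ commutes with $N'$ and with each $g_j$, so it is central of order $p$.
	It also normally generates $N$, so the image of $N'$ is trivial.
	Hence $d_P(N')\leq d_P(N)+d(P/N)$.

	In general, go from $N$ to $N'$ by $l$ steps of index $p$ through normal subgroups of $P$.
	Each step increases $d(P/N)$ by at most one, and the bound follows.
\end{proof}

\subsection{Counting supplements}

Fix an integer $c\geq1$.
We need a crude bound on the order of a transitive group of class $c$.
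Such orders are studied more closely by Crestani and Spiga \cite{CS}.

\begin{lemm}\label{lem:order}
	Let $T$ be a transitive $p$-group of degree $p^i$, with $i\geq1$, and of nilpotency class at most $c$.
	Then $\log|T|\leq ci^c$.
\end{lemm}

\begin{proof}
	Take a chain $S_0<S_1<\dots<S_i=T$ with steps of index $p$, where $S_0$ is a point stabilizer.
	Pick $g_j\in S_j\setminus S_{j-1}$.
	Then $T=\langle g_i\rangle\cdots\langle g_1\rangle S_0$, so $g_1,\dots,g_i$ generate a transitive group.
	Its centralizer acts freely, hence has order at most $p^i$.

	Let $(Z_h)$ be the upper central series of $T$.
	If $z\in Z_{h+1}$, then $z^{-1}g_jz\in g_jZ_h$ for every $j$.
	These $i$ conjugates determine $z$ up to an element of the centralizer.
	Therefore $|Z_{h+1}|\leq p^i|Z_h|^i$, and $\log|T|\leq i+i^2+\dots+i^c$.
\end{proof}

A \emph{supplement} to $N$ in $P$ is a subgroup $H$ with $HN=P$.
Set
\[
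	\lambda(i)=5c^3i^{3c}.
\]

\begin{prop}\label{prop:supplements}
	Let $N$ be a normal subgroup of $P$ which is nilpotent of class at most $c$.
	Let $D\geq1$ be an upper bound for $d(P/N)$ and $d_P(N)$.
	For every $i\geq1$, there are at most $p^{\lambda(i)D}$ supplements to $N$ of index $p^i$ in $P$.
	Each of them is generated by at most $\lambda(i+1)D+1$ elements.
\end{prop}

\begin{proof}
	Put $\ell=ci^c$.
	Let $H$ be a supplement of index $p^i$.
	Then $N$ acts transitively on $P/H$.
	The kernel $N'$ of this action is normal in $P$ and contained in $H$.
	By Lemma~\ref{lem:order}, $[N:N']\leq p^\ell$.

	There is a chain $N=N_0\supset N_1\supset\dots\supset N_\ell=N'$ of normal subgroups of $P$ with steps of index at most $p$.
	Each $N_{h+1}$ contains $N_h^p[N_h,P]$.
	So, once $N_h$ is known, there are at most $p^{d_P(N_h)}$ choices for $N_{h+1}$.
	Lemma~\ref{lem:normalgen} gives $d_P(N_h)\leq3\ell^2D$.
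	Thus there are at most $p^{3\ell^3D}$ choices for $N'$.

	Given $N'$, there are at most $p^{\ell^2}$ choices for $H\cap N$.
	Fix lifts $g_1,\dots,g_e$ of a minimal generating set of $P/N$.
	The group $H$ is generated by $H\cap N$ and by elements $g_1n_1,\dots,g_en_e$, where $n_j\in N$ only matters modulo $N'$.
	This leaves at most $p^{\ell D}$ further choices.
	The total is at most $p^{5\ell^3D}=p^{\lambda(i)D}$.

	For the last assertion we may assume that $d(H)>d(P/N)$.
	Since $H/(H\cap N)\cong P/N$, the number of subgroups of index $p$ in $H$ which do not contain $H\cap N$ is
	\[
		\frac{p^{d(H)}-p^{d(P/N)}}{p-1}\geq p^{d(H)-1}.
	\]
	All of them are supplements of index $p^{i+1}$.
	Hence $d(H)-1\leq\lambda(i+1)D$.
\end{proof}

\subsection{The rate function}

Let $\mathcal V_c$ be the class of pro-$p$ groups of nilpotency class at most $c$ and exponent dividing $p^c$.
Let $\mathcal T_c$ be the collection of non-trivial finite transitive permutation groups which belong to $\mathcal V_c$.
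For $T\in\mathcal T_c$ of degree $p^i$, let $Z_T$ be the group of its central elements of order at most $p$, and set
\[
	\xi(T)=\frac{\log|T|}{p^i},\qquad \eta(T)=\frac{\log|Z_T|}{p^i}.
\]
A Sylow $p$-subgroup of $\Sym(p^i)$ has order $p^{(p^i-1)/(p-1)}$, so $\xi(T)<1/(p-1)$.
The group $Z_T$ is non-trivial and acts freely, so $0<\eta(T)\leq i/p^i\leq1/p$.
For $b,\gamma\geq0$, define
\[
	f_c(b,\gamma)=\sup_{T\in\mathcal T_c}\bigl(b\,\xi(T)+\gamma\,\eta(T)\bigr)
	\quad\text{and}\quad
	\xi_c=f_c(1,0).
\]
The function $f_c$ is Lipschitz.
Moreover $f_c(0,\gamma)=\gamma/p$, and this value is attained by $T=C_p$.

\begin{lemm}\label{lem:rate}
	The numbers $\xi_c$ converge to $1/(p-1)$ as $c\to\infty$.
	For each $c$ there is $\kappa_c>0$ with the following property.
	For every $\beta\geq0$, there is $\gamma\in[0,\kappa_c]$ such that
	\[
		f_c\bigl(\lfloor\beta/\xi_c\rfloor,\gamma\bigr)=\beta.
	\]
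\end{lemm}

\begin{proof}
	For fixed $i$, the Sylow $p$-subgroups of $\Sym(p^i)$ belong to $\mathcal T_c$ when $c$ is large.
	This gives the first assertion.

	Fix $c$. By Lemma~\ref{lem:order}, $\xi(T)$ tends to zero as the degree of $T\in\mathcal T_c$ grows.
	So $\xi_c=\xi(T_c)$ for some $T_c\in\mathcal T_c$.
	Set $\kappa_c=\xi_c/\eta(T_c)$.
	For $b=\lfloor\beta/\xi_c\rfloor$ we have
	\[
		f_c(b,0)=b\,\xi_c\leq\beta<(b+1)\xi_c\leq f_c(b,\kappa_c).
	\]
	The intermediate value theorem provides $\gamma$.
\end{proof}

% -------------------------------------------------------
\section{Full spectrum}\label{sec:full}
% -------------------------------------------------------

We now construct the groups of Theorem~\ref{thm:B} and count their subgroups.
The integers $d\geq2$ and $c\geq1$ are fixed until Section~\ref{sub:conclusion}.

\subsection{The groups}\label{sub:groups}

\head{Blocks.}
Let $b\geq0$ be an integer, and let $v_1,\dots,v_b$ be a basis of $F_b$.
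Let $R$ be the kernel of the retraction of the free pro-$p$ product $F_b\amalg A$ onto $A$.
Let $V(b)$ be the largest quotient of $R$ in $\mathcal V_c$.
The group $A$ acts on $V(b)$, which is generated by the elements $av_ha^{-1}$ with $a\in A$ and $1\leq h\leq b$.
For a real number $\gamma\geq0$, the \emph{block} with parameters $(b,\gamma)$ is the pro-$p$ group
\[
	\bigl(V(b)\times M(\gamma)\bigr)\rtimes A.
\]
Its \emph{standard generators} are $w_1,\dots,w_8$, the images of $v_1,\dots,v_b$, and $\lceil\gamma\rceil$ generators of the module $M(\gamma)$.
Note that $V(b)\times M(\gamma)$ belongs to $\mathcal V_c$.

\begin{lemm}\label{lem:homs}
	Let $B\leq A$ be open of index $\mu$, and let $a_1,\dots,a_\mu$ represent the cosets in $B\backslash A$.
	Let $T\in\mathcal T_c$.
	Choose $b\mu$ elements $g_{h,s}\in T$ and a homomorphism $\psi\colon M(\gamma)_B\to Z_T$.
	Then there is a homomorphism
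	\[
		\bigl(V(b)\times M(\gamma)\bigr)\rtimes B\longrightarrow T
	\]
	which kills $B$, sends $a_sv_ha_s^{-1}$ to $g_{h,s}$, and is given by $\psi$ on $M(\gamma)$.
\end{lemm}

\begin{proof}
	Let $A$ act on $T^{B\backslash A}$ by $(a\cdot\phi)(x)=\phi(xa)$.
	Map $F_b\amalg A$ to $T^{B\backslash A}\rtimes A$ by the identity on $A$, and by sending $v_h$ to the function $Ba_s\mapsto g_{h,s}$.
	The image of $R$ lies in $T^{B\backslash A}$, which belongs to $\mathcal V_c$.
	We obtain an $A$-equivariant homomorphism $V(b)\to T^{B\backslash A}$.
	Evaluation at the coset $B$ gives a $B$-invariant homomorphism $V(b)\to T$ with the prescribed values.
	Since $Z_T$ is central, its product with $\psi$ is a $B$-invariant homomorphism on $V(b)\times M(\gamma)$.
	Extend it trivially on $B$.
\end{proof}

\head{The wreath product.}
Let $G_1$ and $G_2$ be two blocks, with parameters $(b_1,\gamma_1)$ and $(b_2,\gamma_2)$.
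Let $m\geq10$ be a power of $p$ such that
\begin{equation}\label{eq:room}
	8+b_l+\lceil\gamma_l\rceil\leq(d-1)m\quad\text{for } l=1,2.
\end{equation}
Put $J=\{1,2\}\times\Z/m\Z$.
For $j=(l,z)\in J$, let $G_j$ be a copy of $G_l$.
We write its parameters as $(b_j,\gamma_j)$, and its decomposition as $G_j=K_j\rtimes A$ with $K_j=V_j\times M_j$.
Set
\[
	W^0=\prod_{j\in J}G_j\quad\text{and}\quad W=W^0\rtimes\langle\tau\rangle,
\]
where $\tau$ has order $m$ and $(\tau x\tau^{-1})(l,z)=x(l,z+1)$.
Thus $W=(G_1\times G_2)\wr C_m$.

\head{The group $G$.}
Consider the subsets $S_1=\{1,\dots,8\}$ and $S_2=\{1,\dots,7,9\}$ of $\Z/m\Z$.
Their $2m$ translates are pairwise distinct.
We define $x_1,\dots,x_{d-1}\in W^0$ by filling, for each $l\in\{1,2\}$, the $(d-1)m$ coordinates $x_h(l,z)$ as follows.
The coordinates $x_1(l,z)$ with $z\in S_l$ receive $w_1,\dots,w_8$.
The other standard generators of $G_l$ are placed in distinct unused coordinates, which is possible by \eqref{eq:room}.
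All remaining coordinates are trivial.
Let
\[
	G=\langle\tau,x_1,\dots,x_{d-1}\rangle\leq W
	\quad\text{and}\quad G^0=G\cap W^0.
\]
Then $d(G)\leq d$ and $[G:G^0]=m$.
As $G^0$ contains all the elements $\tau^zx_h\tau^{-z}$, it projects onto every $G_j$.

\begin{lemm}\label{lem:Gopen}
	The group $G$ is open in $W$.
\end{lemm}

\begin{proof}
	Let $N_j$ be the kernel of $G^0\to G_j$, and let $\pi_j$ be the surjection $G^0\to G_j\to A$.
	For $j=(l,z_0)$, the element $\pi_j(\tau^zx_1\tau^{-z})$ is one of the $w_i$ if $z\in S_l-z_0$, and is trivial otherwise.

	Let $j\neq j'$.
	The corresponding translates are distinct and have the same cardinality.
	So $\pi_j(\ker\pi_{j'})$ is a normal subgroup of $A$ containing some $w_i$.
	It is open by Lemma~\ref{lem:open}.
	Since $K_{j'}$ has class at most $c$, the group $N_{j'}$ contains the $(c+1)$-th term of the lower central series of $\ker\pi_{j'}$.
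	By Lemma~\ref{lem:base}, $\pi_j(N_{j'})$ is open too.

	An iterated commutator of all the groups $N_{j'}$ with $j'\neq j$ lies in their intersection, which is $G\cap G_j$.
	Using Lemma~\ref{lem:base} again, we see that $G\cap G_j$ has open image in $A$.
	It is normal in $G_j$, because $G^0$ projects onto $G_j$.
	In the quotient $G_j/(G\cap G_j)$, the image of $K_j$ is therefore open, hence finitely generated.
	Being nilpotent of finite exponent, this image is finite.
	So $G\cap G_j$ is open in $G_j$ for every $j$.
\end{proof}

\subsection{Subgroups containing the nilpotent part}

Let
\[
	K=G\cap\prod_{j\in J}K_j.
\]
This is a normal subgroup of $G$ which belongs to $\mathcal V_c$.
The quotient $G/K$ is an open subgroup of $A^J\rtimes C_m$.
From now on, the estimates $O(\cdot)$ and $o(\cdot)$ may depend on all the data defining $G$, but not on the open subgroups under consideration.

\begin{lemm}\label{lem:top}
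	If $U$ is a subgroup of index $\nu$ in $G$ containing $K$, then $d(U/K)=O(1+\log\nu)$.
	The number of such subgroups is at most $p^{O(1+\log^2\nu)}$.
\end{lemm}

\begin{proof}
	The group $(U/K)\cap A^J$ has index $O(\nu)$ in $A^J$.
	So it has a normal series whose $2m$ factors are subgroups of $A$ of index $O(\nu)$.
	The quotient of $U/K$ by this group is cyclic.
	The first assertion now follows from Lemma~\ref{lem:base}.
	The second follows from the first and from \eqref{eq:chain}, applied to $G/K$.
\end{proof}

The next lemma is the main estimate.
It says that at most one factor $G_j$ contributes significantly to the generators of such a subgroup $U$.

\begin{lemm}\label{lem:generators}
	Let $U$ be a subgroup of index $\nu$ in $G$ containing $K$.
	There are $j\in J$ and finite subsets $X,Y,S\subset K$ with the following properties.
	\begin{enumerate}
		\item The set $X\cup Y\cup S$ generates $K$ as a normal subgroup of $U$.
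		\item The elements of $Y$ are central in $K$ and have order at most $p$.
		\item As $\nu\to\infty$,
		\[
			|X|\leq\frac{b_j}{m}\nu+o(\nu),\qquad
			|Y|\leq\frac{\gamma_j}{m}\nu+o(\nu),\qquad
			|S|=o(\nu).
		\]
	\end{enumerate}
\end{lemm}

\begin{proof}
	For $j\in J$, let $V_j^0$ and $M_j^0$ be the intersections of $V_j$ and $M_j$ with the normal core of $G$ in $W$.
	By Lemma~\ref{lem:Gopen} they are open in $V_j$ and $M_j$ respectively.
	They are normal in $G_j$, contained in $K$, and independent of $U$.
	The product of all these groups has finite index in $K$.

	Let $U^0=U\cap W^0$.
	Let $U_j$ be its projection to $G_j$, and let $B_j$ be the image of $U_j$ in $A$.
	Put $\nu_j=[G_j:U_j]$ and $\mu_j=[A:B_j]$.
	With $C=[W:G]$, we have
	\begin{equation}\label{eq:product}
		\prod_{j\in J}\nu_j\leq[W^0:U^0]\leq C\nu.
	\end{equation}
	Moreover $U_jK_j=K_j\rtimes B_j$ and $U_j\supset V_j^0\times M_j^0$, so
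	\begin{equation}\label{eq:bounded}
		[K_j\rtimes B_j:U_j]=\nu_j/\mu_j=O(1).
	\end{equation}

	The group $V_j$ is normally generated in $V_j\rtimes B_j$ by $b_j\mu_j$ elements.
	By Lemmas~\ref{lem:normalgen} and~\ref{lem:base}, its subgroup $V_j^0$ is normally generated in $V_j\rtimes B_j$ by $b_j\mu_j+O(1+\log\nu)$ elements.
	The same elements normally generate it in $K_j\rtimes B_j$.
	By \eqref{eq:bounded}, it follows that
	\begin{equation}\label{eq:V}
		d_{U_j}(V_j^0)\leq b_j\nu_j+o(\nu).
	\end{equation}
	Similarly, $M_j$ is normally generated in $M_j\rtimes B_j$ by $\dim(M_j)_{B_j}$ elements.
	As $\mu_j\leq C\nu$, Proposition~\ref{prop:module} bounds this dimension by $\gamma_j\mu_j+o(\nu)$.
	The same two steps give
	\begin{equation}\label{eq:M}
		d_{U_j}(M_j^0)\leq\gamma_j\nu_j+o(\nu).
	\end{equation}
	The group $U^0$ acts on $G_j$ by conjugation through $U_j$.
	So these are also bounds for normal generation in $U^0$.

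	Now choose $j$ with $\nu_j$ maximal.
	By \eqref{eq:product}, $\nu_{j'}\leq\sqrt{C\nu}$ for every $j'\neq j$.
	We claim that $\nu_j\leq\nu/m$ when $\nu$ is large.
	If $U=U^0$, then $\nu_j\leq[G^0:U]=\nu/m$, since $G^0$ projects onto $G_j$.
	Otherwise take an element of $U\setminus W^0$.
	It normalizes $U^0$.
	As $C_m$ acts freely on $J$, it conjugates $G_j$ to some $G_{j'}$ with $j'\neq j$, and hence $U_j$ to $U_{j'}$.
	Then $\nu_j=\nu_{j'}\leq\sqrt{C\nu}$, and the claim follows.

	Let $X$ and $Y$ be the normal generating sets of $V_j^0$ and $M_j^0$ given by \eqref{eq:V} and \eqref{eq:M}.
	Let $S$ consist of the corresponding sets for all $j'\neq j$, together with a transversal in $K$ of the product of all the groups $V_{j'}^0\times M_{j'}^0$, $j'\in J$.
	These sets have the required properties.
\end{proof}

\subsection{Counting subgroups}

\begin{prop}\label{prop:count}
	For the group $G$ of Section~\ref{sub:groups},
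	\[
		\lim_{k\to\infty}\frac{\log a_{p^k}(G)}{p^k}=\frac1m\max_{l=1,2}f_c(b_l,\gamma_l)
		\quad\text{and}\quad
		\rho(G)=\frac1m\max_{l=1,2}\,(b_l+\gamma_l).
	\]
\end{prop}

\begin{proof}
	Denote the two right-hand sides by $\alpha_0$ and $\rho_0$.
	Throughout, $n=p^k$ tends to infinity.

	\head{Upper bounds.}
	Let $H$ have index $n$ in $G$.
	Set $U=HK$, and write $[U:H]=p^i$ and $\nu=[G:U]=n/p^i$.
	By Lemma~\ref{lem:top} there are at most $p^{O(k^2)}=p^{o(n)}$ possibilities for $U$.
	We fix $U$ and count the supplements $H$ to $K$ of index $p^i$ in $U$.

	By Lemmas~\ref{lem:top} and~\ref{lem:generators}, there is $C'\geq1$ such that $d(U/K)$ and $d_U(K)$ are at most $C'\nu$ for every $U$.
	Let $\epsilon>0$.
	Choose $i_0$ such that $C'\lambda(i+1)\leq\epsilon p^i$ for all $i>i_0$.
	If $i>i_0$, Proposition~\ref{prop:supplements} shows that there are at most $p^{\epsilon n}$ choices for $H$, and that $d(H)\leq\epsilon n+1$.

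	Suppose now that $i\leq i_0$, so that $\nu\geq n/p^{i_0}$.
	Take $j$, $X$, $Y$, $S$ as in Lemma~\ref{lem:generators}.
	Let $S'$ be the union of $S$ with lifts of a minimal generating set of $U/K$.
	Then $X\cup Y\cup S'$ generates $U$, and $|S'|=o(\nu)$.
	Schreier's inequality gives
	\[
		d(H)\leq p^i\,d(U)\leq\rho_0n+o(n).
	\]
	If $i=0$, then $H=U$.
	If $i\geq1$, then $H$ is the stabilizer of the point $1$ for a homomorphism $\phi\colon U\to\Sym(p^i)$ such that $T=\phi(K)$ is transitive.
	Thus $T\in\mathcal T_c$, and the number of possible groups $T$ is bounded in terms of $i_0$.
	We have $\phi(X)\subset T$ and $\phi(Y)\subset Z_T$.
	For a given $T$, the number of homomorphisms $\phi$ is therefore at most
	\[
		|T|^{|X|}\;|Z_T|^{|Y|}\;(p^i!)^{|S'|}.
	\]
	The logarithm of this number is at most
	\[
		\frac nm\bigl(b_j\,\xi(T)+\gamma_j\,\eta(T)\bigr)+o(n)\leq\alpha_0n+o(n).
	\]
	Since $\epsilon$ is arbitrary, we get $\limsup \frac1n\log a_n(G)\leq\alpha_0$ and $\rho(G)\leq\rho_0$.

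	\head{Lower bounds.}
	Fix $j\in J$. We may assume that $b_j+\gamma_j>0$.
	Fix $T\in\mathcal T_c$, of degree $p^i$.
	If $b_j=0$ we only consider $T=C_p$, which attains the supremum defining $f_c(0,\gamma_j)$.

	For $n$ large, choose a subgroup $B\leq A$ of index $\mu=n/(mp^i)$.
	The preimage $U$ of $K_j\rtimes B$ in $G^0$ has index $m\mu$ in $G$, and it maps onto $K_j\rtimes B$.
	Put $e=\dim(M_j)_B$, so that $e=(\gamma_j+o(1))\mu$.
	Lemma~\ref{lem:homs} provides $|T|^{b_j\mu}|Z_T|^{e}$ distinct homomorphisms $U\to T$.
	For $n$ large, a proportion at least $|T|^{-|T|}$ of them are surjective.
	Indeed, if $b_j\geq1$, we may prescribe $|T|$ of the values $g_{h,s}$ so that they exhaust $T$.
	If $b_j=0$, all but one of the homomorphisms are surjective.

	Each surjection gives a transitive action of $U$ on $p^i$ points.
	The stabilizer of a fixed base point has index $n$ in $G$, and a given subgroup arises from at most $p^i!$ such actions.
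	Hence
	\[
		\log a_n(G)\geq b_j\mu\log|T|+e\log|Z_T|-O(1)
		=\frac nm\bigl(b_j\,\xi(T)+\gamma_j\,\eta(T)\bigr)+o(n).
	\]
	Taking the supremum over $T$ and $j$, we obtain $\liminf\frac1n\log a_n(G)\geq\alpha_0$.

	Finally, the case $T=C_p$ shows that $d(U)\geq b_j\mu+e$, while $[G:U]=m\mu$.
	Thus $\rho(G)\geq(b_j+\gamma_j)/m$ for every $j$.
\end{proof}

\subsection{Conclusion}\label{sub:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	Since $\alpha<r/(p-1)$, Lemma~\ref{lem:rate} allows us to choose $c$ with $\alpha/\xi_c<r$.
	Let $m\geq10$ be a power of $p$, so large that
	\[
		\frac{m\alpha}{\xi_c}+\kappa_c\leq mr
		\quad\text{and}\quad
		mr+9\leq(d-1)m.
	\]
	For the first block take $b_1=\lfloor m\alpha/\xi_c\rfloor$, and use Lemma~\ref{lem:rate} to choose $\gamma_1\in[0,\kappa_c]$ with $f_c(b_1,\gamma_1)=m\alpha$.
	Then $b_1+\gamma_1\leq mr$.
	For the second block take $b_2=0$ and $\gamma_2=mr$.
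	Then $f_c(b_2,\gamma_2)=mr/p\leq m\alpha$.

	Condition \eqref{eq:room} holds, so Section~\ref{sub:groups} yields a group $G$ on $d$ generators.
	By Proposition~\ref{prop:count}, $\rho(G)=r$ and $p^{-k}\log a_{p^k}(G)\to\alpha$.
	The same limit holds for $s_{p^k}(G)$, since
	\[
		a_{p^k}(G)\leq s_{p^k}(G)\leq(k+1)\max_{l\leq k}a_{p^l}(G).\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
	By \eqref{eq:triangle}, the spectrum is contained in the stated interval.
	Let $0<\alpha<(d-1)/(p-1)$.
	Choose $r$ with
	\[
		(p-1)\alpha<r<\min\{p\alpha,\,d-1\}.
	\]
	Theorem~\ref{thm:B} realizes $\alpha$ as a true limit.

	The value $0$ is attained by $\Z_p$.
	All the groups just constructed are quotients of $F_d$, so $\liminf_k p^{-k}\log s_{p^k}(F_d)\geq\alpha$ for every $\alpha<(d-1)/(p-1)$.
	Together with \eqref{eq:triangle}, this recovers the fact that $F_d$ attains the right endpoint as a true limit.
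\end{proof}

\end{document}
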